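\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}

\title{Rank and Dimension of Regular and Chiral Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The skeletal regular polytopes in euclidean space $\E^d$ have been enumerated when their rank is within one of the largest possible value. This paper deals with arbitrary rank and dimension. It proves that at most $C\sqrt d$ entries in the Schl\"afli symbol of a regular polytope in $\E^d$, finite or infinite, can differ from $3$. Here $C$ is an absolute constant, and the order of magnitude is best possible. It then shows that a geometrically chiral polytope in $\E^d$ has rank at most $C\sqrt d$, with a corresponding bound for every class of two-orbit polytopes. In the other direction, finite chiral polytopes of every rank $n\geq 3$ are constructed in dimension less than $8n^3$.
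\end{abstract}

\section{Introduction}

The skeletal theory of polytopes asks which highly symmetric structures can be built in a euclidean space of given dimension. In $\E^3$ the answer comprises the regular polyhedra of Gr\"unbaum~\cite{gr} and Dress~\cite{dr}, the chiral polyhedra of Schulte~\cite{chiral}, and the regular polygonal complexes of Pellicer and Schulte~\cite{ps1,ps2}. The corresponding questions in higher dimensions are long-standing problems of the subject (see \cite{ms}, \cite[\S5]{cp} and \cite[Problem~7.5]{inc}).

The general results available concern polytopes whose rank $n$ is nearly equal to the dimension $d$. A regular or chiral polytope has $n\leq d$ if it is finite, and $n\leq d+1$ otherwise; it is of {\em full rank\/} if equality holds. McMullen enumerated the regular polytopes of full rank, and those of {\em nearly full rank\/}, for which the rank is one less (see \cite{full,nearly,grp}). Chiral polytopes of full rank were discovered in \cite{bhp,p17}, and Pellicer~\cite{p21} proved that they exist only in ranks $4$ and $5$. To our knowledge this is the strongest previous restriction on their dimension. It leaves open the possibility that $d-n$ stays bounded along a sequence of chiral polytopes of increasing rank.

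The present paper makes no assumption relating rank and dimension. We prove that all but $O(\sqrt d)$ entries in the Schl\"afli symbol of a regular polytope in $\E^d$ are equal to $3$ (Theorem~\ref{regular}). Thus a regular polytope has long simplex sections unless its dimension is at least of order $n^2$, and this threshold is sharp. From this we derive that the least dimension $d(n)$ of a geometrically chiral $n$-polytope satisfies
\[ c\,n^2\;\leq\; d(n)\;<\;8n^3 \qquad (n\geq 3), \]
with an absolute constant $c>0$ (Theorems~\ref{twoorbit} and \ref{upper}). In particular, chiral polytopes of nearly full rank, or indeed of dimension at most any fixed multiple of the rank, exist in only finitely many ranks. We do not determine the exact order of $d(n)$. The lower bound depends on the classification of finite simple groups, and its constant is not computed, so it does not replace \cite{p21} in small ranks. The nearest relative of Theorem~\ref{regular} is the work of Cameron, Fernandes and Leemans~\cite{cfl} on transitive permutation groups of degree less than twice the rank.

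In Section~\ref{defs} we express faithfulness of a realization as a property of a finite linear group. Section~\ref{alt} describes linear groups with a large alternating section, and Section~\ref{long} shows that a long string of generators forces such a section. Regular polytopes are treated in Section~\ref{schl}, and chiral and other two-orbit polytopes in Section~\ref{chir}. Finally, Section~\ref{constr} contains the constructions.

\section{Geometric polytopes}
\label{defs}

A {\em (geometric) $n$-polytope\/} $P$ in $\E^d$ is a faithful realization of an abstract polytope of rank $n$ (see \cite[Ch.5]{arp}). Thus the vertices are distinct points, each $j$-face with $j\geq 1$ is represented by the set of its $(j-1)$-faces, and distinct faces are represented by distinct sets. We assume that each vertex lies in only finitely many edges. This is automatic for discrete polytopes with finitely many flag orbits. Unless stated otherwise, the vertices span $\E^d$.

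The symmetry group $G(P)$ acts freely on the flags. Its vertex stabilizers are finite, since they permute finite spanning sets of vertices. The polytope is {\em regular\/} if $G(P)$ has one orbit on the flags, and {\em chiral\/} if it has two orbits and adjacent flags are always inequivalent. The facets of a regular {\em polytope complex\/}, the analogue in higher rank of a regular polygonal complex (see \cite{inc}), are regular polytopes, so our results also apply to them.

A {\em string group\/} is a group $\Gamma=\langle r_0,\ldots,r_{n-1}\rangle$ in which $r_i^2=1$, and $r_ir_j=r_jr_i$ for $|i-j|\geq 2$. We write $\Gamma_{[a,b]}:=\langle r_a,\ldots,r_b\rangle$, and use $\Gamma_{\leq b}$, $\Gamma_{>a}$ and so on in the same way. The order of $r_{j-1}r_j$ is denoted by $p_j$. The groups of abstract regular polytopes are the {\em string C-groups\/}, namely the string groups with non-trivial generators such that
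\begin{equation}\label{inter}
\Gamma_{\leq b}\cap\Gamma_{\geq a}=\Gamma_{[a,b]}\quad\mbox{for all }a,b
\end{equation}
(see \cite[2E11, 2E16]{arp}). Then $\{p_1,\ldots,p_{n-1}\}$ is the {\em Schl\"afli symbol}.

Modules for finite groups will be finite-dimensional unitary spaces, and projections will be orthogonal. If a vector $y$ is fixed by all generators except possibly $r_0$, we set
\[ U_i(y):=\mathrm{span}\,(\Gamma_{<i}\,y). \]
A module generated by such a vector is said to be {\em rooted\/} at $y$. Each of its submodules is rooted at the projection of $y$. Call a $\Gamma_{\leq b}$-module {\em live\/} if it is irreducible and rooted, and $r_b$ acts non-trivially on it.

\begin{lemma}\label{rooted}
Let $Y$ be a module for a finite string group $\Gamma_{\leq b}$, rooted at $y$, and let $i\leq b$.
\begin{itemize}
\item[a)] The group $\Gamma_{[i+1,b]}$ fixes $U_i(y)$ pointwise.
\item[b)] If $r_i$ fixes $U_i(y)$ pointwise, then $Y=U_i(y)$ and $\Gamma_{[i,b]}$ acts trivially on $Y$.
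\item[c)] If $r_b$ acts non-trivially on $Y$, then $\dim Y\geq b+1$, and $U_{i+1}(y)$ contains a live $\Gamma_{\leq i}$-module.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from the commutation relations. In (b), the space $U_i(y)$ is invariant under every generator. Under the hypothesis of (c), part (b) shows that no $r_k$ fixes $U_k(y)$ pointwise. This gives the second assertion, and with (a) it shows that $U_0(y)\subset\cdots\subset U_b(y)$ is strictly increasing.
\end{proof}

The next lemma refines the usual proof of the inequality between rank and dimension.

\begin{lemma}\label{linear}
Let $\langle R_0,\ldots,R_n\rangle$ be a group of isometries of $\E^d$ acting simply flag-transitively on an $(n+1)$-polytope, which need not span $\E^d$. Let $R_0,\ldots,R_n$ be the distinguished generators for a base flag $\{F_0,\ldots,F_n\}$, with $F_0$ at the origin $o$. Set $r_i:=R_{i+1}$ and $v:=R_0o$. Then $\Gamma=\langle r_0,\ldots,r_{n-1}\rangle$ is a finite string C-group acting on $V=\mathbb{C}^d$, and
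\begin{equation}\label{faith}
\mbox{the pointwise stabilizer of $U_j(v)$ in $\Gamma$ is $\Gamma_{>j}$}\qquad(0\leq j\leq n-1).
\end{equation}
\end{lemma}

\begin{proof}
Only (\ref{faith}) requires proof. The pointwise stabilizer $H$ contains $\Gamma_{>j}$ and is normalized by $R_1,\ldots,R_j$. It fixes both vertices of $F_1$, so it lies in $\langle R_2,\ldots,R_n\rangle$ and commutes with $R_0$. Hence $H$ fixes every point of $\langle R_0,\ldots,R_j\rangle o$, which is the vertex set of $F_{j+1}$. By faithfulness it fixes $F_0,\ldots,F_{j+1}$, and therefore lies in $\langle R_{j+2},\ldots,R_n\rangle=\Gamma_{>j}$.
\end{proof}

\section{Large alternating sections}
\label{alt}

We require four results on finite groups. The {\em natural\/} module of $A_k$ or $S_k$ is the permutation module with its trivial summand removed.
\begin{itemize}
\item[(A)] A finite subgroup of $\mathrm{GL}_f(\mathbb{C})$, $f\geq 71$, has an abelian normal subgroup of index at most $(f+1)!$ (Collins~\cite{col}). Hence, for $k\geq 73$, a finite linear group of degree at most $k-2$ has no section $A_k$.
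\item[(B)] A primitive permutation group of degree $f$ not containing $A_f$ has order less than $50f^{\sqrt f}$ (Mar\'oti~\cite{mar}).
\item[(C)] A non-abelian, non-alternating finite simple group with a non-trivial complex projective representation of degree $f$ has order at most $\exp(O(\log^2 f))$. This follows from the bounds of Landazuri and Seitz~\cite{ls}. For large $k$, the only non-trivial irreducible projective representation of $A_k$ of degree less than $k^2/5$ is the natural one (see \cite{ras,schur}).
\item[(D)] Let $G<\mathrm{GL}_f(\mathbb{C})$ be finite, irreducible, and generated by elements $g$ with $2(f-|\mathrm{tr}\,g|)\leq c$, where $c\geq 4$. If $f>\max\{4c^2/63,40c\}$, then either $G$ contains $A_{f+1}$, or $G$ induces $A_k$ or $S_k$ on the summands of a decomposition of $\mathbb{C}^f$ into $k$ subspaces of dimension at most $c/4$ (Guralnick and Tiep~\cite[Theorem~1.1]{gt}).
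\end{itemize}

Throughout, $K$ is a sufficiently large absolute constant. In this section we fix positive integers $D$ and $m$ with
\[ m\geq K\sqrt D , \]
and $G$ is any finite group. Call a group {\em wild\/} if it has a section $A_m$, and {\em tame\/} otherwise. Tameness passes to subgroups, quotients and extensions. A {\em tame decomposition\/} of a $G$-module is an orthogonal decomposition into non-zero {\em pieces\/}, permuted by $G$, such that the stabilizer of each piece induces a tame group on it. It remains a tame decomposition for every subgroup of $G$.

The first lemma rests on the standard analysis of primitive linear groups (compare \cite{colprim}).

\begin{lemma}\label{pieces}
An irreducible $G$-module $X$ of dimension at most $D$ is a submodule of a module $X^+$ such that $\dim (X^+/X)\leq (\dim X)/(m-1)$ and $X^+$ has a tame decomposition whose pieces are permuted transitively.
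\end{lemma}

\begin{proof}
Every irreducible module is induced from a primitive one, and the conclusion is preserved by induction. Thus we may assume that $G$ is faithful and primitive on $X$. If $G$ is tame, take $X^+=X$ with a single piece. Suppose that $G$ is wild.

Every abelian normal subgroup of $G$ lies in the center $Z$. Hence the Fitting subgroup $F$ has class at most $2$, and since it acts homogeneously, $|F:Z|\leq D^2$. The product $E$ of the components of $G$ also acts homogeneously, and its irreducible constituent is a tensor product with one factor for each component. So there are at most $\log_2D$ components. Let $N$ be the kernel of the action of $G$ on $F/Z$ and on the set of components. Then $|G:N|<m!/2$. Moreover, $N/E$ is solvable, because $N$ induces an abelian group on $F$ and a solvable group of outer automorphisms on $E$, while $C_G(EF)=Z$.

It follows that some component is wild. By (C), it is a group $A_k$ with $k\geq m$, acting as a multiple of its natural module $X_1$. There is only one such component, as $(m-1)^2>D$, so it is normal. Now $G$ acts on $X_1$ through $\mathrm{Aut}(A_k)=S_k$, and $X\cong X_1\otimes T$ with $T=\mathrm{Hom}_{A_k}(X_1,X)$. Take $X^+:=\mathbb{C}^k\otimes T\cong X\oplus T$. Its $k$ coordinate copies of $T$ form a tame decomposition, by (A).
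\end{proof}

\begin{definition}
A {\em frame\/} for a $G$-module $X$ of dimension at most $D$ is an orthogonal decomposition
\[ X=X_*\oplus\bigoplus_{\omega\in\Omega}X_\omega \]
with the following properties.
\begin{itemize}
\item[a)] The space $X_*$ is a submodule on which $G$ induces a tame group.
\item[b)] The {\em fibers\/} $X_\omega$ are non-zero and are permuted by $G$. Their indices are called {\em sites}.
\item[c)] The sites are partitioned into {\em classes\/} of size at least $m$, which are permuted by $G$. For each class $\Delta$, the group induced on $\Omega$ contains $\Alt(\Delta)$, acting trivially outside $\Delta$.
\end{itemize}
\end{definition}

The fibers have dimension at most $D/m\leq m/K^2$. Hence, by (A), the non-zero summands of a frame again form a tame decomposition.

\begin{lemma}\label{frame}
Every tame decomposition of a module of dimension at most $D$ can be coarsened to a frame.
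\end{lemma}

\begin{proof}
Let $X_*$ be the sum of the pieces in those orbits on which $G$ induces a tame permutation group. This satisfies (a). On any other orbit, the group induced by $G$ embeds in an iterated wreath product of primitive groups, obtained from a maximal chain of block systems. One of these primitive groups is wild, so by (B) it is alternating or symmetric of degree at least $m$. The two block systems which define it provide provisional sites and classes.

There are at most $D/m<m$ provisional classes in all. Hence the kernel $N$ of the action on them has tame quotient, and induces at least the alternating group on each class. The commutator subgroup $N'$ then induces a subdirect product of these alternating groups, which must be a direct product of diagonal subgroups. The classes linked by one diagonal subgroup are isomorphic as $N'$-sets. Merging the sites which have the same stabilizer in $N'$ now gives a frame.
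\end{proof}

A {\em turn\/} on three sites $(\alpha,\beta,\gamma)$ of one class is an element of order $3$ which permutes their fibers cyclically, in this order, and fixes all other summands pointwise. Turns are produced by the classical commutator argument of Jordan and Bochert.

\begin{lemma}\label{turns}
Let $G$ act faithfully on a module with a frame. Then there is a turn on any three sites of a class $\Delta$, and every such turn lies in a subgroup of $G$ isomorphic to $\Alt(\Delta)$. In particular, a turn acts trivially on every $G$-module of dimension at most $m-2$.
\end{lemma}

\begin{proof}
Let $L$ be minimal among the subgroups inducing $\Alt(\Delta)$ on $\Omega$. For $S\subseteq\Delta$ with $|S|\geq m/2$, let $L_S\leq L$ be minimal among those inducing $\Alt(S)$. By minimality, every non-trivial quotient of either group still maps onto the respective alternating group. Hence $L$ is trivial on $X_*$, and by (A), $L_S$ is trivial on every fiber outside $S$.

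Choose two such sets $S,S'$ with just one common site $\omega$, and elements $g\in L_S$ and $h\in L_{S'}$ which move $\omega$. Then $ghg^{-1}h^{-1}$ acts by $u\mapsto gu\mapsto hu\mapsto u$ for $u\in X_\omega$, and is trivial on the other summands. Its conjugates give turns on all triples in $\Delta$.

Let $z$ be any turn on $(\alpha,\beta,\gamma)$. Conjugating by $L_{\Delta\setminus\{\alpha,\beta\}}$ we obtain, for every other site $\omega\in\Delta$, a turn $z_\omega$ on $(\alpha,\beta,\omega)$ which agrees with $z$ on $X_\alpha$; take $z_\gamma=z$. Identify $X_\alpha$ with $X_\beta$ by $z$, and with $X_\omega$ by $z_\omega^2$. Then the $z_\omega$ become $3$-cycles of coordinates in $\mathbb{C}^\Delta\otimes X_\alpha$, and generate a copy of $\Alt(\Delta)$.
\end{proof}

The next lemma will be combined with (\ref{faith}) to place turns in prescribed subgroups.

\begin{lemma}\label{cut}
In the situation of Lemma~\ref{turns}, let $Y$ be a submodule which is the sum of its intersections $Y_*$, $Y_\omega$ with the summands of the frame. Suppose that $g,h\in G$ fix two sites $\lambda,\mu\in\Delta$ and act trivially on $Y_\lambda$ and $Y_\mu$. Let $\beta\in\Delta$ be such that $\beta,g\beta,h\beta$ are distinct. Then there is a turn $z$ on $(\beta,g\beta,h\beta)$ with $z=g$ and $z^2=h$ on $Y_\beta$. It fixes every vector of $Y$ fixed by both $g$ and $h$.
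\end{lemma}

\begin{proof}
Let $w$ be a turn on $(\lambda,\mu,\beta)$. Identify $Y_\lambda$ with $Y_\mu,Y_\beta,Y_{g\beta},Y_{h\beta}$ by the maps $w,w^2,gw^2,hw^2$, respectively. Then $w$, $gwg^{-1}$ and $hwh^{-1}$ act on $Y$ as $3$-cycles of these five identified spaces, and induce $A_5$ on them. Take for $z$ a conjugate of $w$, in the group they generate, which induces $(\beta,g\beta,h\beta)$. If a vector fixed by $g$ and $h$ has component $u$ at $\beta$, then its components at $g\beta$ and $h\beta$ are $gu=zu$ and $hu=z^2u$. Hence it is fixed by $z$.
\end{proof}

\section{Long strings of generators}
\label{long}

In this section we show that frames are present whenever the rank is large compared with the square root of the dimension. Neither (\ref{inter}) nor (\ref{faith}) is needed here. Set $K_1:=16K+10$.

\begin{theorem}\label{section}
Let $\Gamma_{\leq\ell}$ be a finite string group acting on a rooted module of dimension at most $D_0$, with $r_\ell$ acting non-trivially. Then the induced linear group has a section $A_k$ with $k\geq \ell-K_1\sqrt{D_0}$.
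\end{theorem}

\begin{proof}
We may assume that $\ell>K_1\sqrt{D_0}$. By Lemma~\ref{rooted}, there are nested live $\Gamma_{\leq b}$-modules $Y^{(b)}$ for $b=\ell,\ell-4,\ell-8,\ldots$, such that $r_{b-2},r_{b-1},r_b$ fix $Y^{(b-4)}$ pointwise. Let $e_b:=\dim Y^{(b)}$. If $e_b-e_{b-4}>\sqrt{e_b}/(2K)$, then $\sqrt{e_b}-\sqrt{e_{b-4}}>1/(4K)$. Hence there is an index $b\geq\ell-16K\sqrt{D_0}$ with
\[ \nu:=e_b-e_{b-4}\leq \frac{\sqrt e}{2K},\qquad\mbox{where } e:=e_b. \]
Set $Y:=Y^{(b)}$, and let $G$ be the group induced on it by $\Gamma_{\leq b}$. Each of $r_{b-2},r_{b-1},r_b$ has a $(-1)$-eigenspace of dimension at most $\nu$ in $Y$.

First we find an alternating section of moderate size. Let $M$ be the normal closure of $r_{b-1},r_b$ in $G$. By Clifford's theorem, $Y$ is a sum of $s$ (say) irreducible $M$-modules of dimension $e/s$. The group $\Gamma_{\leq b-2}$ is transitive on the isotypic components and commutes with $r_b$. Hence the $(-1)$-eigenspaces of $r_b$ in all irreducible $M$-submodules have the same positive dimension, and $s\leq\nu$. The isotypic components then have dimension at least $e/\nu>\nu$, so $r_{b-2}$ cannot interchange two of them. Thus already $\Gamma_{\leq b-3}$ is transitive on them, and this group commutes with $r_{b-1}$.

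It follows that all conjugates of $r_{b-1}$ and $r_b$ have $(-1)$-eigenspaces of dimension at most $\nu/s$ in each irreducible $M$-submodule. Since $e/s\geq 4K^2(\nu/s)^2$, we can apply (D) with $c=4\nu/s$. In either case, $M$ has an alternating section of degree at least $e/\nu\geq 2K\sqrt e$.

Now use Section~\ref{alt} with $D=2e$ and $m=\lceil K\sqrt{2e}\,\rceil$, so that $M$ is wild. By Lemmas~\ref{pieces} and \ref{frame}, $Y^+$ has a frame with $Y^+_*=0$ and with $G$ transitive on $\Omega$. We shall estimate the size of a class $\Delta$.

Let $T$ be the set of sites moved by $r_{b-1}$ or $r_b$. It is non-empty, since the kernel of the action on $\Omega$ is tame. The common fixed space of $r_{b-1},r_b$ in $Y^+$ has codimension at most $\nu+e/(m-1)\leq\sqrt e/2$. Hence the sum $Y_T$ of the fibers over $T$ has dimension at most $\sqrt e$. For $i\leq b-1$, the set $T_i:=\Gamma_{[i,b]}T$ is invariant under $\Gamma_{[i,b]}$ and $\Gamma_{\leq i-2}$.

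Suppose that $\sqrt e+1<i\leq b-2$. If $T_i=\Omega$, then $Y^+$ is the sum of the $\Gamma_{\leq i-2}$-modules $gY_T$ with $g\in\Gamma_{[i,b]}$. This is impossible, since by Lemma~\ref{rooted}(c) it contains an irreducible $\Gamma_{\leq i-2}$-module of dimension at least $i-1>\sqrt e$. Therefore $T_i$ is not $G$-invariant, and so $T_i\neq T_{i+1}$. The non-empty set $T_i\setminus T_{i+1}$ is invariant under
\[ H_i:=\Gamma_{\leq i-2}\,\Gamma_{[i+1,b]}. \]

There are at most $2e/m\leq\sqrt e/2$ classes. The orbits $\Gamma_{\leq i}\Delta$ and $\Gamma_{[i,b]}\Delta$ on the classes vary monotonically with $i$. So, with at most $\sqrt e$ exceptional values of $i$,
\[ \Gamma_{\leq i-2}\Delta=\Gamma_{\leq i-1}\Delta\quad\mbox{and}\quad\Gamma_{[i+1,b]}\Delta=\Gamma_{[i,b]}\Delta . \]
When these hold, $H_i\Delta=\Gamma_{[i+1,b]}\Gamma_{\leq i-1}\Delta=\Gamma_{\leq i-2}\Gamma_{[i,b]}\Delta$ is invariant under every generator. Then $H_i$ is transitive on the classes, and $T_i\setminus T_{i+1}$ meets $\Delta$. As these differences are disjoint,
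\[ |\Delta|\geq b-3-2\sqrt e\geq\ell-K_1\sqrt{D_0}.\qedhere \]
\end{proof}

\section{The Schl\"afli symbol}
\label{schl}

Let $\Gamma$, $V$ and $v$ be as in Lemma~\ref{linear}, and write $U_j:=U_j(v)$. Note that $n\leq d$, by (\ref{faith}) and Lemma~\ref{rooted}(c). We use Section~\ref{alt} with $D:=2d$ and any integer $m\geq K\sqrt D$, and set
\[ x:=m+\lceil K_1\sqrt D\,\rceil . \]
Theorem~\ref{section} with $\ell=x$, together with Lemma~\ref{rooted}(b), has the following consequence. If $b\geq x$ and $\Gamma_{\leq b}$ induces a tame group on a module of dimension at most $D$, rooted at $y$, then
\begin{equation}\label{short}
U_{b+1}(y)=U_x(y).
\end{equation}

When $3$ divides $p_b$, let $z_b$ be an element of order $3$ in the dihedral group $\Gamma_{[b-1,b]}$. It is unique up to inversion. Let $f(b)$ be half the codimension of its fixed space in $V$. Our plan is to show that, after a few indices are discarded, $f$ is defined, is non-increasing, and drops at each entry other than $3$.

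\subsection{Thin indices}

Call an index $j$ {\em thin\/} if
\[ x+2\leq j\leq n-3\quad\mbox{and}\quad\dim U_{j+3}-\dim U_{j-4}\leq m/10 . \]
With each thin index $j$ we associate the following data, chosen once and for all. The group $\Gamma_{\leq j+2}$ acts faithfully on $U:=U_{j+3}$, by (\ref{inter}) and (\ref{faith}). Split $U$ and its orthogonal complement in $V$ into orthogonal irreducible $\Gamma_{\leq j+2}$-modules $Y$, and enlarge each to $Y^+$ by Lemma~\ref{pieces}. This gives modules $U^+\subseteq V^+$ with a tame decomposition. From now on the term {\em piece\/} refers to this decomposition. We have
\[ \dim(V^+/V)\leq d/(m-1)\leq m/10,\qquad \dim V^+\leq D. \]
By Lemma~\ref{frame}, coarsen the decomposition of $V^+$ to a frame $\F_j$ for $\Gamma_{\leq j}$, and then coarsen $\F_j$ to a frame $\F_{j-2}$ for $\Gamma_{\leq j-2}$. Every fiber of either frame meets $U^+$ non-trivially, since otherwise some turn would act trivially on $U$.

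Say that an element or group {\em touches\/} a subspace if it does not fix it pointwise. The fixed space of $\Gamma_{[j-3,j+2]}$ in $U^+$ contains $U_{j-4}$, so it has codimension at most $m/5$. Suppose a subgroup of $\Gamma_{[j-3,j+2]}$ permutes the summands of a decomposition of $U^+$. An orbit of $k$ touched summands contributes at least $\max\{1,k-1\}$ to the codimension of its fixed space. Hence
\begin{equation}\label{touch}
\mbox{the subgroup touches at most $2m/5$ summands.}
\end{equation}

\begin{lemma}\label{key}
Let $j$ be thin, and let $b=j$ or $j-2$. Let $Y$ be one of the chosen summands of $U$, and let $y$ be the projection of $v$ on $Y$. Suppose that $g\in\Gamma_{[b+1,j+2]}$ touches $U_{b+1}(y)$. Then,
\begin{itemize}
\item[a)] $3$ divides $p_b$, and $z_b$ is a turn of $\F_b$, exactly one of whose three sites, $\beta_b$ (say), is fixed by $r_{b-1}$;
\item[b)] $g$ touches a piece of $Y^+$ contained in the fiber at $\beta_b$;
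\item[c)] $(r_{b-1}r_b)^3$ acts trivially on the intersections of $U^+$ with the three fibers moved by $z_b$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $O$ be the set of sites of $\F_b$ whose fibers contain a piece of $Y^+$ touched by $g$. Since $g$ commutes with $\Gamma_{\leq b-1}$, this group leaves $O$ invariant. Moreover, $|O|\leq 2m/5$ by (\ref{touch}).

Suppose that $O$ is empty. Then $Z:=(g-1)Y^+$ lies in the intersection $Y_*$ of $Y^+$ with the tame summand of $\F_b$. Let $y_*$ be the projection of $y$ on $Y_*$. Since $x\leq b$, the element $g$ fixes $U_x(y)$ pointwise, so $Z$ is orthogonal to $U_x(y)$ and hence to $U_x(y_*)$. By (\ref{short}), it is orthogonal to $U_{b+1}(y_*)$ and hence to $U_{b+1}(y)$. Then $g$ fixes $U_{b+1}(y)$ pointwise, a contradiction.

Thus $O':=O\cup r_bO$ is non-empty and has fewer than $m$ sites, so it is not invariant under $\Gamma_{\leq b}$. However, it is invariant under $\Gamma_{\leq b-2}$ and $r_b$. Hence there is a site $\alpha\in O'$ with $\gamma:=r_{b-1}\alpha\notin O'$. Necessarily $\alpha\notin O$, so $\alpha=r_b\beta$ with $\beta\in O$, and $\beta,\alpha,\gamma$ are distinct.

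By (\ref{touch}), there are two fibers in the class of $\beta$ whose intersections with $U^+$ are fixed pointwise by $\Gamma_{[b-1,b]}$. Apply Lemma~\ref{cut} to the submodule $U^+$ and the elements $r_b$ and $r_{b-1}r_b$. We obtain a turn $z\in\Gamma_{\leq b}$ on $(\beta,\alpha,\gamma)$ which fixes $U_{b-2}$ pointwise. By (\ref{faith}) and (\ref{inter}), $z$ lies in $\Gamma_{[b-1,b]}$, so $z=z_b^{\pm1}$. The generators $r_{b-1}$ and $r_b$ normalize $\langle z\rangle$, and therefore act on its sites as $(\alpha\,\gamma)$ and $(\beta\,\alpha)$. This proves (a) and (b), with $\beta_b=\beta$.

The element $t:=(r_{b-1}r_b)^3$ fixes the three sites. Repeating the argument with $r_bt$ in place of $r_b$ in Lemma~\ref{cut} gives a turn on $(\beta,\alpha,\gamma)$ in $\Gamma_{[b-1,b]}$, which must again be $z$. Hence $r_bt=z=r_b$ on the part of $U^+$ at $\beta$. As $t$ commutes with $z$, part (c) follows.
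\end{proof}

By (\ref{faith}), every element of $\Gamma_{[b+1,j+2]}$ outside $\Gamma_{\geq b+2}$ satisfies the hypothesis of Lemma~\ref{key} for some $Y$. In particular, $r_{b+1}$ does. So for thin $j$, both $z_j$ and $z_{j-2}$ exist and are turns of their respective frames. They act trivially on $V^+/V$ by Lemma~\ref{turns}. Hence $f(b)$ is the dimension of the fiber at $\beta_b$, and
\begin{equation}\label{fbound}
1\leq f(b)\leq 2d/m\qquad(b=j,\,j-2).
\end{equation}

\begin{lemma}\label{drop}
If $j$ is thin and $p_j\neq3$, then $f(j-2)>f(j)$.
\end{lemma}

\begin{proof}
Both $z_j$ and $t:=(r_{j-1}r_j)^3$ are non-trivial rotations in $\Gamma_{[j-1,j]}$, so they lie outside $\Gamma_{\geq j}$ by (\ref{inter}). By Lemma~\ref{key}(b) with $b=j-2$, each touches a piece of $U^+$ in the fiber $B$ of $\F_{j-2}$ at $\beta_{j-2}$. The piece touched by $z_j$ lies in one of the three fibers of $\F_j$ moved by $z_j$. Since $\F_{j-2}$ coarsens $\F_j$, this entire fiber, of dimension $f(j)$, is contained in $B$. The piece touched by $t$ lies outside it, by Lemma~\ref{key}(c) with $b=j$.
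\end{proof}

\begin{lemma}\label{mono}
If $j$ and $j'$ are thin and $j'\geq j+4$, then $f(j)\geq f(j'-2)$.
\end{lemma}

\begin{proof}
Set $b:=j'-2$, and consider the frame $\F_b$ associated with $j'$. Let $X$ be the sum of its fibers over the $\Gamma_{\leq b}$-orbit of $\beta_b$. All these fibers have dimension $f(b)$. Let $v'$ be the projection of $v$ on $X$. The turn $z_b$ touches $U_{b+1}$ and is trivial on $X^\perp$, so it touches $U_{b+1}(v')$. Since $j+1\leq b-1$, Lemma~\ref{rooted}(b) shows that $r_{j+1}$ touches $U_{j+1}(v')$.

The projection $U_{j+3}\to X$ is a homomorphism of $\Gamma_{\leq j+2}$-modules. Hence some summand $Y$ of $U_{j+3}$, among those associated with $j$, embeds in $X$ and is touched by $r_{j+1}$. By Lemma~\ref{rooted}(b), we can apply Lemma~\ref{key} at the index $j$ to $Y$ and $g=r_{j+1}$. It shows that $z_j$ moves a piece of $Y^+$. As $z_j$ is trivial on $Y^+/Y$, it is non-trivial on $Y$, and therefore on $X$.

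By Lemma~\ref{turns}, $z_j$ lies in a subgroup $A\cong A_k$ of $\Gamma_{\leq j}$ with $k\geq m$. This simple group acts faithfully on $X$. By (A) it cannot leave all fibers in $X$ invariant, so it permutes them faithfully. Thus $z_j$ moves at least three fibers of dimension $f(b)$, and its fixed space in the module $V^+$ associated with $j'$ has codimension at least $2f(b)$. Since $A$ acts trivially on $V^+/V$, the same is true in $V$.
\end{proof}

\subsection{Counting the exceptional entries}

Call an index $j\geq5$ {\em simplicial\/} if $p_{j-4}=\cdots=p_j=3$, so that $\Gamma_{[j-5,j]}\cong S_7$, and if moreover $V$ is a sum of trivial and natural modules for the subgroup $A_7$.

\begin{lemma}\label{count}
At most $400d/m$ indices $j$ with $x+6\leq j\leq n-1$ fail to be simplicial.
\end{lemma}

\begin{proof}
We may assume that $m\leq n\leq d$. Call $j\geq x+2$ {\em exceptional\/} if it is not thin or if $p_j\neq3$. The differences $\dim U_{j+3}-\dim U_{j-4}$ have sum at most $7d$, so at most $70d/m+2$ indices $j\geq x+2$ are not thin. By Lemmas~\ref{drop} and \ref{mono}, $f$ decreases strictly along the thin indices with $p_j\neq3$ in any one residue class modulo $4$. By (\ref{fbound}) there are at most $8d/m$ such indices in all. Thus at most $80d/m$ indices are exceptional.

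It remains to show that $j$ is simplicial if none of $j-4,\ldots,j$ is exceptional. In this case every $3$-cycle of $A_7$ is conjugate to $z_j$, and so is a turn of $\F_j$. Since $A_7$ is simple, it has just one non-trivial orbit on the sites. A transitive group generated by $3$-cycles is the full alternating group, so this orbit has seven sites. The stabilizer of any summand of $\F_j$ in $A_7$ is generated by turns which fix that summand pointwise. Hence $V^+$ is a sum of trivial modules and copies of $\mathbb{C}^7$.
\end{proof}

Taking $m=\lceil K\sqrt{2d}\,\rceil$, we see that
\begin{equation}\label{most}
\mbox{all but $O(\sqrt d)$ indices are simplicial.}
\end{equation}
If $t\geq C_0\sqrt d$, with $C_0$ a sufficiently large constant, we may instead take $m=\lfloor t/2\rfloor$. Then $x+7\leq t$, and only $O(d/t)$ indices $j\geq t-1$ are not simplicial. For smaller $t$ the same estimate follows from (\ref{most}). Allowing for the shift of indices in Lemma~\ref{linear}, we arrive at the first main result.

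\begin{theorem}\label{regular}
There is an absolute constant $C$ such that, for every regular polytope in $\E^d$, finite or infinite, at most $C\sqrt d$ entries $p_j$ of the Schl\"afli symbol differ from $3$. Moreover, for each $t\geq1$, at most $Cd/t$ entries $p_j$ with $j\geq t$ differ from $3$.
\end{theorem}

\section{Chiral and two-orbit polytopes}
\label{chir}

Let $P$ be an $n$-polytope in $\E^d$ with two flag orbits under $G(P)$, and let $\Phi=\{F_0,\ldots,F_{n-1}\}$ be a base flag with $F_0=o$. The universal string group
\[ W:=\langle s_0,\ldots,s_{n-1}\mid s_i^2=1,\ s_is_j=s_js_i\mbox{ for }|i-j|\geq2\rangle \]
acts on the flags from the right, with $s_i$ taking each flag to its $i$-adjacent flag. This action commutes with $G(P)$, so it permutes the two orbits and defines a homomorphism $\chi\colon W\to\{\pm1\}$. The polytope is in the {\em class\/} $2_I$, where $I:=\{i\mid\chi(s_i)=1\}$ (see \cite{hs}). It is chiral precisely when $I$ is empty. On the kernel $W^\chi$ of $\chi$, the rule $\varphi(w)\Phi=\Phi w$ defines a homomorphism $\varphi\colon W^\chi\to G(P)$.

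We first show that a simplex section of the kind found in Section~\ref{schl} would supply the missing reflection.

\begin{lemma}\label{mirror}
There is no index $a\geq1$ such that $\chi(s_i)=-1$ for $a\leq i\leq a+5$, and such that $\varphi$ maps the even subgroup of $W_{[a,a+5]}$ in the standard way onto a group $A_7$ for which $\E^d$ is a sum of trivial and natural modules.
\end{lemma}

\begin{proof}
Suppose otherwise. Extend the trivial and natural modules to the trivial and natural modules of $S_7$. We obtain orthogonal maps $\rho_a,\ldots,\rho_{a+5}$, representing the adjacent transpositions, with $\rho_i\rho_k=\varphi(s_is_k)$. Set $s:=s_{a+2}$ and $\rho:=\rho_{a+2}$.

Let $B\cong A_5$ be the even subgroup of $\langle\rho_{a+1},\ldots,\rho_{a+4}\rangle\cong S_5$. For this $S_5$, the space is again a sum of trivial and natural modules, and $B$ is absolutely irreducible on the natural module. Hence $\rho$ is a real linear combination of elements of $B$, with coefficient sum $1$. It follows that every isometry which centralizes $B$ commutes with $\rho$.

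We claim that
\begin{equation}\label{conj}
\rho\,\varphi(w)\,\rho=\varphi(sws)\qquad(w\in W^\chi).
\end{equation}
The group $W^\chi$ is generated by the elements $ss_i$ with $i\notin I$ and $s_i$ with $i\in I$, since the latter commute with $s$. For $a\leq i\leq a+5$, equation (\ref{conj}) holds in $S_7$. For all other $i$, the generator $s_i$ centralizes $W_{[a+1,a+4]}$. If $i\in I$, then $\varphi(s_i)$ centralizes $B$. If $i\notin I$, then $\rho\,\varphi(ss_i)$ centralizes $B$. In either case the generator $w$ in question commutes with $s$, and $\varphi(w)$ commutes with $\rho$. This proves (\ref{conj}).

Thus $\varphi$ extends to a homomorphism on $W$ with $\varphi(s)=\rho$. The vertex of $\Phi w$ is $\varphi(w)o$ for every $w\in W$. Indeed, this holds on $W^\chi$, and replacing $w$ by $ws$ changes neither side. Let $F_j(w)$ denote the $j$-face of $\Phi w$. We have $\rho F_0(w)=F_0(sw)$ and
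\[ F_j(w)=\{F_{j-1}(wu)\mid u\in W_{<j}\}, \]
so $\rho F_j(w)=F_j(sw)$ for all $j$, by induction. Hence $\rho$ is a symmetry of $P$ taking $\Phi$ to $\Phi s$, contrary to $\chi(s)=-1$.
\end{proof}

\begin{theorem}\label{twoorbit}
There is an absolute constant $C$ such that every $n$-polytope of class $2_I$ in $\E^d$, finite or infinite, satisfies $n-|I|\leq C\sqrt d$. In particular, a chiral $n$-polytope has dimension at least $n^2/C^2$.
\end{theorem}

\begin{proof}
Let $k$ be the largest rank not in $I$; we may assume that $k\geq3$. For $i\leq k-2$, set $R_i:=\varphi(s_i)$ if $i\in I$, and $R_i:=\varphi(s_is_k)$ otherwise. As $s_k$ centralizes $W_{\leq k-2}$, this defines a homomorphism on $W_{\leq k-2}$. The image of an element $u$ leaves $F_{k-1}$ invariant and takes the lower faces of $\Phi$ to those of $\Phi u$. If it fixes all these faces, then $\Phi u=\Phi$, so $\chi(u)=1$ and the image is trivial. Thus $\langle R_0,\ldots,R_{k-2}\rangle$ is simply flag-transitive on the polytope $F_{k-1}$.

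We can now apply Lemma~\ref{linear} and (\ref{most}). If $n-|I|$ exceeds a sufficiently large multiple of $\sqrt d$, there is an index $a\geq1$ with $a+5\notin I$, such that $R_a,\ldots,R_{a+5}$ are standard generators of $S_7$ and the subgroup $A_7$ has only trivial and natural constituents. If $\chi(s_{i-1})\neq\chi(s_i)$ for some $a<i\leq a+5$, then $(R_{i-1}R_i)^3=\varphi((s_{i-1}s_i)^3s_k)$ moves $F_k$, which is absurd. Hence $\chi(s_i)=-1$ for $a\leq i\leq a+5$, contradicting Lemma~\ref{mirror}.
\end{proof}

\section{Constructions}
\label{constr}

Both constructions start from an abstract regular polytope with base flag $\{F_0,\ldots,F_{n-1}\}$ and place its vertices at distinct points. To prove faithfulness it suffices to check that
\begin{equation}\label{crit}
\mbox{an automorphism fixing every vertex of $F_j$ also fixes $F_j$.}
\end{equation}
In fact, a $j$-face with the same $(j-1)$-faces as $F_j$ is the image of $F_j$ under an automorphism fixing $F_0,\ldots,F_{j-1}$. This automorphism permutes the proper faces of $F_j$ and fixes a flag of them, so it fixes them all.

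\subsection{Blends of simplices}

Mixing simplices of different ranks (see \cite[7A]{arp}) shows that Theorem~\ref{regular} is best possible.

\begin{theorem}\label{sharp}
For every $J\subseteq\{1,\ldots,n-1\}$ there is a finite regular $n$-polytope of dimension $n+\sum_{j\in J}j$ with $p_j=6$ for $j\in J$ and $p_j=3$ otherwise.
\end{theorem}

\begin{proof}
Consider the product of the groups $\Sym\{0,\ldots,k\}$ with $k\in J\cup\{n\}$. Let $r_i$ be the transposition $(i\;\,i+1)$ in the factors with $k>i$, and trivial in the others. The orders $p_j$ are as stated. The normal closure of $r_i$ in $\Gamma_{[a,b]}$ is trivial in the factors with $k\leq i$, and in each of the others it has the same image as $\Gamma_{[a,b]}$. It follows by descending induction that $\Gamma_{[a,b]}$ consists of all tuples $(g_k)$ such that $g_k\in\Sym\{a,\ldots,\min(k,b+1)\}$ and the $g_k$ with $k>b$ coincide. This gives (\ref{inter}).

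Let $\Gamma$ act on the product of the regular $k$-simplices with vertices $0,\ldots,k$, and take $(0,\ldots,0)$ as base vertex. Its stabilizer is $\Gamma_{\geq1}$. An element fixing all vertices of $F_j$ fixes $0,\ldots,\min(j,k)$ in each factor, and so lies in $\Gamma_{>j}$. Thus (\ref{crit}) holds.
\end{proof}

With $J=\{1,\ldots,n-1\}$ we obtain the symbol $\{6,\ldots,6\}$ in dimension $n(n+1)/2$. With $J=\{t,\ldots,n-1\}$ and $t<n\leq2t$ we obtain at least $d/(4t)$ entries $6$ from position $t$ on.

\subsection{Chiral polytopes of every rank}

Let $n\geq3$. We view words in $W$ as motions of $n$ strands, as in Khovanov's twin groups~\cite{kho}, except that the last generator changes a sign.

A {\em state\/} consists of an arrangement of the strands $0,\ldots,n-1$ in the positions $0,\ldots,n-1$ (from left to right), a sign for each strand, and a vector $N$ of {\em counters\/} with values in $\mathbb{Z}_2$. The counters are indexed by the triples $(x,\epsilon,Y)$, where $Y$ is a set of one or two strands, $x$ is a strand not in $Y$, and $\epsilon\in\{+,-,0\}$.

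For $i\leq n-2$, let $s_i$ interchange the strands in positions $i$ and $i+1$. Let $s_{n-1}$ change the sign of the strand in position $n-1$. In either case let $Y$ be the set of {\em active\/} strands, those just mentioned. The generator also adds $1$ to $N(x,\epsilon,Y)$ for each $x\notin Y$, where $\epsilon$ is the sign of $x$ if $x$ is to the left of $Y$, and $\epsilon=0$ if $x$ is to the right. These operations are involutions. For $|i-j|\geq2$, neither of $s_i,s_j$ affects what the other adds to $N$. Hence we have a right action of $W$.

This action commutes with relabeling the strands, with interchanging $+$ and $-$ for one strand (in its sign and in its counters), and with adding a constant vector to $N$. These maps generate a group $A$ which is simply transitive on the states. Let $\sigma_0$ be the state with each strand $x$ in position $x$, all signs $+$, and $N=0$. Then the finite group $\Gamma$ induced by $W$ is simply transitive on $\sigma_0W$, and so is the stabilizer $A_0$ of this orbit in $A$.

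For a strand $x$ and a sign $\epsilon$, let $\C(x,\epsilon)$ be the set of counters in which $x$ occurs, as first entry or as a member of $Y$, other than the counters $(x,\epsilon,Y)$. It has $(n-1)(4n-3)$ elements.

\begin{lemma}\label{straight}
A state $\sigma\in\sigma_0W$ lies in $\sigma_0W_{\geq a}$ if and only if every strand $x<a$ has position $x$ and sign $+$, and $N$ vanishes on $\C(x,+)$. Moreover, $\Gamma$ is a string C-group.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Suppose it holds for $\sigma=\sigma_0w$. Form a word $w'\in W_{\geq a}$ as follows. Omit the letters of $w$ at which a strand $x<a$ is active. Replace each remaining letter by the one which performs the same operation when the strands $x<a$ stay in their initial positions.

The relative order and the signs of the strands $x\geq a$ evolve in the same way under $w$ and $w'$. Hence $\sigma_0w'$ and $\sigma$ agree in their arrangements, their signs, and all counters involving only these strands. The counters in $\C(x,+)$ with $x<a$ vanish for both. Any remaining counter is $(x,+,Y)$ with $x<a$ and $Y\subseteq\{a,\ldots,n-1\}$. As $N(x,-,Y)=N(x,0,Y)=0$, its value is the parity of the number of letters with active set $Y$, which is the same for $w$ and $w'$. Thus $\sigma=\sigma_0w'$.

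If $w$ is a word in $s_0,\ldots,s_b$, then $w'$ is a word in $s_a,\ldots,s_b$. This proves (\ref{inter}).
\end{proof}

We therefore have a finite abstract regular $n$-polytope with flag set $\sigma_0W$ and automorphism group $A_0$. Let $\eta(\sigma)$ be the sign of the arrangement of $\sigma$, multiplied by the signs of all strands. Each $s_i$ reverses $\eta$, and each $\gamma\in A$ multiplies it by a constant $\eta(\gamma)=\pm1$.

Take orthonormal vectors $e_{x,\epsilon}$ and $e_{x,\epsilon,c}$, where $x$ is a strand, $\epsilon$ is a sign, and $c\in\C(x,\epsilon)$. Their number is $2n(4n^2-7n+4)<8n^3$. If $\sigma$ has the strand $x$ in position $0$, with sign $\epsilon$, define
\[ \begin{array}{rcl}
u(\sigma)&:=&\sum_{c\in\C(x,\epsilon)}(-1)^{N(c)}\,e_{x,\epsilon,c},\\[.06in]
\theta(\sigma)&:=&\eta(\sigma)\,(-1)^{\sum_YN(x,\epsilon,Y)}\,e_{x,\epsilon},\\[.06in]
\theta'(\sigma)&:=&(-1)^{\sum_YN(x,-\epsilon,Y)}\,e_{x,-\epsilon}.
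\end{array} \]
Among the counters involving $x$, a generator $s_i$ with $i\geq1$ changes exactly one, and this is of the form $(x,\epsilon,Y)$. Hence the three vectors depend only on the vertex of $\sigma$. We place this vertex at $u(\sigma)+\theta(\sigma)+\theta'(\sigma)$.

Each $\gamma\in A$ is a signed permutation of the strands, followed by the addition of the counter vector of $\gamma\sigma_0$. It thus induces a signed permutation $L_\gamma$ of the basis with
\begin{equation}\label{equi}
u(\gamma\sigma)=L_\gamma u(\sigma),\quad
\theta(\gamma\sigma)=\eta(\gamma)L_\gamma\theta(\sigma),\quad
\theta'(\gamma\sigma)=L_\gamma\theta'(\sigma).
\end{equation}
By Lemma~\ref{straight} with $a=1$, and by transitivity, already $u$ separates the vertices.

Next we verify (\ref{crit}). Let $\gamma\in A_0$ fix the vertices of $F_j$. These include the vertices of the states $\sigma_x:=\sigma_0s_{x-1}\cdots s_0$ with $x\leq j$, in which $x$ has position $0$ and sign $+$. So the signed permutation of $\gamma$ fixes the strands $0,\ldots,j$ and their signs. It then preserves the counter vector of $\sigma_x$, since all other strands have remained to the right of every active set. The equations $u(\gamma\sigma_x)=u(\sigma_x)$ now say that the counter vector of $\gamma\sigma_0$ vanishes on $\C(x,+)$ for all $x\leq j$. By Lemma~\ref{straight}, $\gamma\sigma_0\in\sigma_0W_{>j}$, so $\gamma$ fixes $F_j$. The realization is faithful.

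By (\ref{equi}), every $\gamma\in A_0$ with $\eta(\gamma)=1$ is induced by an isometry. To exclude the other automorphisms, consider
\[ \tau:=\sigma_0\,(s_0s_1\cdots s_{n-1})\,s_0\,(s_{n-2}\cdots s_1s_0). \]
The word has even length, and it returns strand $0$ to position $0$ with sign $-$. This strand is active at every letter except the middle $s_0$, where it lies to the right of the active set. Hence
\[ \theta(\sigma_0)=\theta'(\tau)=e_{0,+},\qquad\theta'(\sigma_0)=\theta(\tau)=e_{0,-}. \]
Thus $\theta'+\theta$ takes the same value at $\sigma_0$ and $\tau$, but $\theta'-\theta$ does not. By (\ref{equi}), every automorphism with $\eta(\gamma)=-1$ strictly increases the distance between the vertices of $\sigma_0$ and $\tau$. The flag orbits of the symmetry group are therefore the two level sets of $\eta$, and the realization is chiral. This proves our last theorem.

\begin{theorem}\label{upper}
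For every $n\geq3$ there is a finite chiral $n$-polytope of dimension less than $8n^3$.
\end{theorem}

Like the helix-faced chiral polyhedra in $\E^3$ (see \cite{pw}), these polytopes are geometrically chiral but combinatorially regular. The lower bound of Theorem~\ref{twoorbit} holds whether or not the underlying abstract polytope is regular.

\begin{thebibliography}{99}

\bibitem{bhp} J.~Bracho, I.~Hubard and D.~Pellicer, A finite chiral 4-polytope in $\mathbb{R}^4$, Discrete Comput. Geom. 52 (2014), 799--805.

\bibitem{cfl} P.~J.~Cameron, M.~E.~Fernandes and D.~Leemans, The number of string C-groups of high rank, Adv. Math. 453 (2024), 109832.

\bibitem{col} M.~J.~Collins, On Jordan's theorem for complex linear groups, J. Group Theory 10 (2007), 411--423.

\bibitem{colprim} M.~J.~Collins, Bounds for finite primitive complex linear groups, J. Algebra 319 (2008), 759--776.

\bibitem{cp} G.~Cunningham and D.~Pellicer, Open problems on $k$-orbit polytopes, Discrete Math. 341 (2018), 1645--1661.

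\bibitem{dr} A.~W.~M.~Dress, A combinatorial theory of Gr\"unbaum's new regular polyhedra, I and II, Aequationes Math. 23 (1981), 252--265, and 29 (1985), 222--243.

\bibitem{gr} B.~Gr\"unbaum, Regular polyhedra---old and new, Aequationes Math. 16 (1977), 1--20.

\bibitem{gt} R.~M.~Guralnick and P.~H.~Tiep, A problem of Koll\'ar and Larsen on finite linear groups and crepant resolutions, J. Eur. Math. Soc. 14 (2012), 605--657; arXiv:1009.2535.

\bibitem{hs} I.~Hubard and E.~Schulte, Two-orbit polytopes, arXiv:2604.00185.

\bibitem{kho} M.~Khovanov, Doodle groups, Trans. Amer. Math. Soc. 349 (1997), 2297--2315.

\bibitem{ls} V.~Landazuri and G.~M.~Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, J. Algebra 32 (1974), 418--443.

\bibitem{mar} A.~Mar\'oti, On the orders of primitive groups, J. Algebra 258 (2002), 631--640.

\bibitem{full} P.~McMullen, Regular polytopes of full rank, Discrete Comput. Geom. 32 (2004), 1--35.

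\bibitem{nearly} P.~McMullen, Regular polytopes of nearly full rank, Discrete Comput. Geom. 46 (2011), 660--703.

\bibitem{grp} P.~McMullen, {\em Geometric Regular Polytopes}, Cambridge University Press, 2020.

\bibitem{arp} P.~McMullen and E.~Schulte, {\em Abstract Regular Polytopes}, Cambridge University Press, 2002.

\bibitem{ms} P.~McMullen and E.~Schulte, Regular and chiral polytopes in low dimensions, arXiv:math/0503389.

\bibitem{p17} D.~Pellicer, A chiral 4-polytope in $\mathbb{R}^3$, Ars Math. Contemp. 12 (2017), 315--327.

\bibitem{p21} D.~Pellicer, Chiral polytopes of full rank exist only in ranks 4 and 5, Beitr. Algebra Geom. 62 (2021).

\bibitem{ps1} D.~Pellicer and E.~Schulte, Regular polygonal complexes in space, I, Trans. Amer. Math. Soc. 362 (2010); arXiv:0906.1178.

\bibitem{ps2} D.~Pellicer and E.~Schulte, Regular polygonal complexes in space, II, Trans. Amer. Math. Soc. 365 (2013); arXiv:1210.2061.

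\bibitem{pw} D.~Pellicer and A.~I.~Weiss, Combinatorial structure of Schulte's chiral polyhedra, Discrete Comput. Geom. 44 (2010), 167--194.

\bibitem{ras} R.~Rasala, On the minimal degrees of characters of $S_n$, J. Algebra 45 (1977), 132--181.

\bibitem{chiral} E.~Schulte, Chiral polyhedra in ordinary space, I and II, Discrete Comput. Geom. 32 (2004), 55--99, and 34 (2005), 181--229.

\bibitem{inc} E.~Schulte, Regular incidence complexes, polytopes, and C-groups, arXiv:1711.02297.

\bibitem{schur} I.~Schur, \"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen, J. Reine Angew. Math. 139 (1911), 155--250.

\end{thebibliography}

\end{document}
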